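\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wick}[1]{{:}{#1}{:}}
\begin{document}
\title{Exact first-order $\Theta$-point of a self-attracting chain\\
in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lesne and Victor argued, from a distribution fitted on simulations, that a coil
and a globule can coexist at a collapse transition which is of second order for
the infinite chain. We prove this from a microscopic Hamiltonian, for a
three-dimensional Gaussian chain of length $N$ with a local mean-field
attraction. The free energy is of second order at a finite $\Theta$-temperature.
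Yet an ideal coil and a globule of radius $N^{1/6}$ coexist at a distance
$N^{-1/3}$ from it, and exchange their weights according to a two-state law of
width $N^{-2/3}$. The barrier between them grows as $N^{1/3}$, whereas the fitted
distribution gives $\ln N$. All the amplitudes are identified. Coexistence and
the barrier persist under a soft excluded-volume repulsion.
\end{abstract}

Single DNA molecules observed near their collapse fall into two populations,
coils and globules \cite{Yosh}, although the theory of the infinite chain
predicts a continuous transition \cite{PGG}. Lesne and Victor \cite{LV} proposed
that both statements can hold at once. They gave a self-avoiding walk the energy
$U=-NJt$, with $t$ a power of its density, and used for the athermal distribution
of $t$ the form $t^c\exp[-A'(Nt)^{-q}-N(At+Bt^n)]$ fitted in \cite{ILV}. With
$n\approx2$ and $c\approx-1.13$, two populations coexist at a distance
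$(\ln N/N)^{1/2}$ from the $\Theta$-point, across a barrier of order $\ln N$.
Coexistence on this growing scale depends on the fitted exponent $c$ not
exceeding $-1$. Our aim is to obtain a first-order $\Theta$-point with no fitted
input, and to prove it.

\vskip 2mm
A similar scenario follows in dimensions $d\ge4$ from the phenomenological theory
of Lifshitz, Grosberg and Khokhlov \cite{LGK}, and Owczarek and Prellberg found
it in four-dimensional simulations \cite{OP}. Rigorous results on collapse
include the phases of the mean-field self-attracting walk \cite{BS} and the phase
diagram of a three-dimensional partially directed chain \cite{dHP}. A
discontinuity with a sub-extensive barrier has been proved for droplet formation
in the planar Ising model \cite{BCK}. We know of no earlier proof that coexistence
survives as $N\to\infty$ at a continuous polymer collapse. The model below is a
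Gaussian chain with mean-field couplings. We do not prove the fitted formula of
\cite{LV}, and the strictly self-avoiding walk in three dimensions remains open.

\vskip 2mm
Let $X_s$, $0\le s\le N$, be a standard Brownian motion in $\R^3$, with law $P$
and expectation $E$. A monomer has a smooth radial profile $V\ge0$ supported in
the unit ball, with $\int V=1$ and $\int x_1^2V=\sigma^2$. The monomer density
and the order parameter are
\be
\ell(x)=\int_0^NV(x-X_s)\,ds,\qquad t=\int(\ell/N)^p\,dx,\qquad p=5/3 .
\ee
We take $U=-NJt$ with $J=1$, so that the equilibrium distribution is
$P^{(\beta)}=e^{\beta Nt}P/Z_N(\beta)$. A chain confined to a radius $R$ has
$t\approx R^{-2}$ and loses an entropy $N/R^2$. As in \cite{LV}, the exponent is
thus the one that makes the entropy linear in $t$. As in \cite{BS}, the
normalization makes the energy extensive.

Three constants enter. With $\cK(\phi)=\frac12\int|\nabla\phi|^2$, the first is
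the Gagliardo--Nirenberg constant
\be\label{GN}
A=\inf\Big\{\cK(\phi)\Big/\int|\phi|^{2p}\ :\ \|\phi\|_2=1\Big\}>0 .
\ee
We use the following classical facts \cite{GN}. There is a positive minimizer
$\psi$ with $\int\psi^{2p}=1$, unique up to translation. It is smooth and radial,
decays exponentially, obeys $|\nabla\psi|\le C\psi$, and solves
$\frac12\Delta\psi+pA\psi^{7/3}=\frac23A\psi$. Every nonnegative minimizing
sequence with $\int\phi^{2p}\to1$ converges to $\psi$ in $H^1$ after translations.
We write $\psi_R(x)=R^{-3/2}\psi(x/R)$. The other constants are
\be
B=\frac{20}{9}A\sigma^2\int\psi^{4/3}|\nabla\psi|^2,\qquad
\kappa=\int V(x)\,E\Big[\Big(\int_{-\infty}^{\infty}V(x-X_s)\,ds\Big)^{2/3}\Big]dx ,
\ee
where $X$ is two-sided and $X_0=0$. Transience makes $\kappa$ finite. We put
\be
\delta_*=2\sqrt{AB\kappa},\qquad t_*=\sqrt{A\kappa/B},
\ee
and split the conformations, independently of the temperature, into a
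{\it coil state} $\{t<N^{-1/2}\}$ and a {\it globule state} $\{t\ge N^{-1/2}\}$.

\vskip 2mm\noindent
{\bf Theorem.} {\it
{\rm(a)} For $\beta\ge0$ the limit $f(\beta)=\lim N^{-1}\ln Z_N(\beta)$ exists. It
vanishes for $\beta\le A$, and $f(A+\delta)\sim\delta^2/4B$ as $\delta\downarrow0$.

{\rm(b)} For large $N$ the two states are equally likely at exactly one value
$\beta_N$, and
\be
\beta_N=A+(\delta_*+o(1))N^{-1/3}.
\ee
At $\beta=\beta_N+x/(t_*N^{2/3})$, with $x$ fixed, the ratio of the globule
probability to the coil probability tends to $e^x$.

{\rm(c)} At these temperatures, the total variation distance between $P$ and the
law of the chain in the coil state tends to $0$, and $N^{2/3}t\to\kappa$ in that
state. In the globule state, $N^{1/3}t\to t_*$ and
$\inf_a\|\ell/N-\psi_R^2(\cdot-a)\|_1\to0$, with $R=t_*^{-1/2}N^{1/6}$. These
limits hold in probability.

{\rm(d)} The populations are separated by a barrier:
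\be\label{barrier}
P^{(\beta_N)}\big(N^{-1/2}\le t\le2N^{-1/2}\big)=\exp[-(A\kappa+o(1))N^{1/3}].
\ee}

The mechanism is simple. In a coil, each monomer feels the density of its
neighbours along the chain, which gives $Nt\approx\kappa N^{1/3}$ at no entropic
cost. The energy per monomer is a concave function of the density, so this gain
is lost when the mean density becomes large. The globule must recover it through
its bulk term $N\delta^2/4B$.

The proof has to resolve terms of order $N^{1/3}$ in an entropy of order
$N^{2/3}$. We treat in turn the globule, the coil and the region between them.
Below, $c$ and $C$ are positive constants that may change from line to line,
$V_\epsilon(x)=\epsilon^{-3}V(x/\epsilon)$, and $N$ is large.

\vskip 2mm
We begin with the variational problem. For $\|\phi\|_2=1$ let
$\cT(\phi)=\int(V*\phi^2)^p$. This quantity, like $t$, is at most $\int V^p$.

\vskip 2mm\noindent
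{\bf Lemma 1.} {\it As $R\to\infty$, $\cT(\psi_R)=R^{-2}-(B/A+o(1))R^{-4}$. For all
$\phi$, $\cK\ge A\cT+b(\cT)\cT^2$, where $\inf b>0$ and
$\liminf_{y\to0}b(y)\ge B$.}

\vskip 1mm\noindent
{\it Proof.} Let $\chi_j\to\psi$ in $H^1$ and $\epsilon=\epsilon_j\to0$. Put
$\rho_j=\chi_j^2$, $\rho=\psi^2$ and $\bar\rho_j=V_\epsilon*\rho_j$. With
$F(a,b)=a^p-b^p-pb^{p-1}(a-b)\ge0$,
\[
D_j:=\int\rho_j^p-\int\bar\rho_j^{\,p}
=\iint V(w)\,F\big(\rho_j(x-\epsilon w),\bar\rho_j(x)\big)\,dw\,dx .
\]
Since $\rho_j\to\rho$ in $W^{1,1}$, the quotient
$[\rho_j(x-\epsilon w)-\bar\rho_j(x)]/\epsilon$ tends to $-w\cdot\nabla\rho$ in
$L^1(V\,dw\,dx)$. Fatou's lemma, along almost everywhere convergent subsequences,
gives
\be\label{fatou}
\liminf D_j/\epsilon^2\ge\tfrac59\sigma^2\int\rho^{-1/3}|\nabla\rho|^2=B/A .
\ee
For $\chi_j=\psi$, dominated convergence gives equality. This is the first claim.

Now take $\phi_j\ge0$ with $y_j=\cT(\phi_j)\to y$, and write
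$\cK(\phi_j)=Ay_j+b_jy_j^2$. We must show that $\liminf b_j>0$ if $y>0$ and that
$\liminf b_j\ge B$ if $y=0$. We may assume $b_jy_j\to0$. Let
$\epsilon=\sqrt{y_j}$ and $\chi_j=\epsilon^{-3/2}\phi_j(\cdot/\epsilon)$. Then
$\int\bar\rho_j^{\,p}=1$ and $\cK(\chi_j)=A+b_jy_j$, so (\ref{GN}) gives
$0\le AD_j\le b_j\epsilon^2$. Hence $\chi_j\to\psi$ after translations. If $y=0$,
(\ref{fatou}) concludes. If $y>0$, we get
$\int(V_{\sqrt y}*\rho)^p=\int\rho^p$, which contradicts strict convexity.
$\square$

\vskip 2mm
Fix $0<y\le\int V^p$, and put $\lambda=\frac23Ay$ and
$\cE(h)=\lambda\|h\|_2^2+\cK(h)$. If $\phi=h/\|h\|_2$ has $\cT(\phi)=vy$, then
\be\label{lagr}
y^{3/5}\frac{\cE(h)}{\|V*h^2\|_p}
\ge Ay\big(\tfrac23v^{-3/5}+v^{2/5}\big)+b(vy)\,v^{7/5}y^2 .
\ee
The bracket has its unique minimum $5/3$ at $v=1$, and diverges at $0$ and
$\infty$. So the infimum $\mu$ of $\cE(h)/\|V*h^2\|_p$ over $H^1(\R^3)$ obeys
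\be\label{mu}
\mu y^{3/5}\ge\lambda+Ay+B(y)y^2,\qquad c\le B(y)\le B,\qquad\lim_{y\to0}B(y)=B .
\ee

We can now derive the athermal distribution, which has the form
$\exp[-N(At+Bt^2)]$ assumed in \cite{LV}. Its linear term is known for lattice
walks, with an error $o(Ny)$ \cite{BKL}. That error is too large to locate
coexistence.

\vskip 2mm\noindent
{\bf Proposition 1.} {\it For each $\eta>0$ there are $z_1,y_1>0$ such that
\be\label{two}
\big|\ln P(t\ge y)+N(Ay+By^2)\big|\le\eta\,(N^{1/3}+Ny^2)
\qquad\text{for } z_1N^{-2/3}\le y\le y_1 .
\ee
Moreover, with $c>0$ independent of $\eta$,
\be\label{one}
\ln P(t\ge y)\le-N(Ay+cy^2)+\eta N^{1/3}\qquad\text{for all } y\ge z_1N^{-2/3}.
\ee}

We shall use the inequality
$\sqrt{Ny}=(N^{1/3})^{3/4}(Ny^2)^{1/4}\le N^{1/3}+Ny^2$.

\vskip 1mm\noindent
{\it Proof of the lower bound.} Choose $R$ with $\cT(\psi_R)=y$. By Lemma 1,
$R^{-2}=y+(B/A+o(1))y^2$. Rescale space by $R$, so that the chain has length
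$u=N/R^2$ and the monomer profile is $V_\epsilon$, with $\epsilon=1/R$. Let
\[
W_\epsilon=pA\,V_\epsilon*(V_\epsilon*\psi^2)^{2/3},\qquad W_0=pA\psi^{4/3},\qquad
\Sigma_\epsilon=\int_0^u\Big(W_\epsilon(X_s)-\int W_\epsilon\psi^2\Big)ds .
\]
Since $t$ is a convex function of the occupation measure, $\Sigma_\epsilon\ge0$
implies $t\ge y$. Since $t$ is translation invariant, we may draw $X_0$ from
$\psi^2$. Let $Q$ be the law of the stationary diffusion with drift
$\nabla\ln\psi$. The equation for $\psi$ and Girsanov's formula give
\[
dP/dQ=[\psi(X_0)/\psi(X_u)]\,e^{-Au-\Sigma_0}.
\]
This diffusion has a spectral gap, because $\frac23A$ is a simple isolated
eigenvalue at the top of the spectrum of $\frac12\Delta+W_0$. Hence
$\Sigma_0/\sqrt u$ has a nondegenerate Gaussian limit under $Q$, and the variance
of $\Sigma_\epsilon-\Sigma_0$ is at most $Cu\|W_\epsilon-W_0\|_\infty^2$. The last
norm tends to $0$ with $\epsilon$. So for each $\gamma>0$ there is $c_\gamma>0$
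such that, for large $u$ and small $\epsilon$,
\[
Q\big(\gamma\sqrt u\le\Sigma_0\le2\gamma\sqrt u,\ \Sigma_\epsilon\ge0,\
\psi(X_0)\ge c_\gamma\psi(X_u)\big)\ge c_\gamma .
\]
Thus $P(t\ge y)\ge c_\gamma^2e^{-Au-2\gamma\sqrt u}$, which is the lower bound in
(\ref{two}). $\square$

\vskip 2mm\noindent
{\it Proof of the upper bounds.} The first step follows the method of Castell and
Laurent \cite{Cas,BKL}. The other two supply the additional precision. Put
\[
R=y^{-1/2},\quad u=Ny,\quad z=yN^{2/3},\quad M=z^{1/100},\quad K=z^{1/20},\quad
L=MR,
\]
and $\mathcal R=z^{-1/60}(N^{1/3}+Ny^2)$. We may assume $y\le\int V^p$. Then
$R\ge c$, $z\le CN^{2/3}$, $L\le N^{1/3}$ and $\mathcal R\le Cz^{-1/60}u$. Taking
$z_1$ large makes $M$ and $L$ large.

\vskip 1mm
{\it Step 1: a Gaussian field.} Wrap the chain on the torus $\T$ of side $L$. This
can only increase $\int\ell^p$. Let $\ell^\T_n$ be the wrapped density of a chain
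of length $n$ with uniform starting point. Let $\varphi$ be an independent centred
Gaussian field on $\T$ with covariance $\frac12(\lambda-\frac12\Delta)^{-1}$, that
is, with formal weight $e^{-\cE(\varphi)}$. Let $\zeta=V*\wick{\varphi^2}$ be its
smoothed Wick square, and let $Y$ be $\int\varphi$ normalized to unit variance.
Dynkin's isomorphism \cite{Dyn} states that, for measurable $F\ge0$,
\be\label{dyn}
E[Y^2F(\zeta)]=\int_0^\infty\lambda e^{-\lambda n}E[F(\ell_n^\T+\zeta)]\,dn .
\ee
Indeed, for $F(\zeta)=e^{\int w\zeta}$ with $w$ small, Gaussian integration on the
left and the Feynman--Kac formula on the right both give
$\lambda L^{-3}\langle1,(\lambda-\frac12\Delta-V*w)^{-1}1\rangle\,EF(\zeta)$.

Given the chain, $\int(\ell_n^\T)^{2/3}\zeta$ is a centred element of the second
Wiener chaos. Its $L^1$ and $L^2$ norms are comparable, so it is nonnegative with
probability at least a universal $c$. On that event H\"older's inequality gives
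$\|(\ell_n^\T+\zeta)_+\|_p\ge\|\ell_n^\T\|_p$. Keeping $n\ge N$ in (\ref{dyn}), we
obtain
\be\label{red}
P(t\ge y)\le Ce^{\lambda N}E\big[Y^2;\ \|\zeta_+\|_p\ge Ny^{3/5}\big].
\ee

{\it Step 2: removing the short wavelengths.} Write $\varphi=\varphi_<+\varphi_>$,
where $\varphi_<$ contains the $n_0\le C(KM)^3$ Fourier modes with $|k|\le K/R$. For
a field $\xi$ made of the other modes, set
\[
\Xi=\nabla\Delta^{-1}\xi,\qquad
\omega=|(1-\Delta)^{-1}\xi|+|\nabla(1-\Delta)^{-1}\xi| .
\]
For $\xi=\varphi_>$ these fields are stationary. Sums over modes give
$E|\Xi(x)|^2\le CL^{-3}\sum_{|k|>K/R}|k|^{-4}\le CR/K$ and $E\omega(x)^2\le C$.
They also give
$E(V*\wick{\xi^2})(x)^2\le CL^{-3}\sum_k|\hat V(k)|^2/(|k|+L^{-1})\le C$. Higher
moments in a fixed chaos are controlled by the second one. So, with probability at
least $1/2$, $\varphi_>$ belongs to the set $\mathcal G$ of fields $\xi$ such that
\be\label{typ}
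\|\Xi\|_{18/5}\le CL^{5/6}(R/K)^{1/2},\qquad\|\omega\|_{10}\le CL^{3/10},\qquad
\|V*\wick{\xi^2}\|_3\le CL .
\ee
Wick squares are understood as limits along a fixed sequence of Fourier cutoffs,
and the existence of the limit is part of the definition of $\mathcal G$.

Borell's inequality \cite{Bor} says that the Cameron--Martin distance from a
Gaussian field to a set of probability at least $1/2$ exceeds $r$ with probability
at most $e^{-r^2/2}$. Hence $\varphi_>=\xi+h_>$, with $\xi\in\mathcal G$ and
$\cE(h_>)\le D+1$, where $D$ depends only on $\varphi_>$ and
$P(D>x)\le e^{-x}$. Let $h=\varphi_<+h_>$ and $\Gamma=\cE(\varphi_<)+D+1$. Then
$\cE(h)\le\Gamma$ and $Y^2\le2\Gamma$. As $2\cE(\varphi_<)$ is a chi-square
variable with $n_0$ degrees of freedom,
$Ee^{\vartheta\Gamma}\le e(1-\vartheta)^{-n_0/2-1}$ for $0<\vartheta<1$. Choosing
$\vartheta=1-1/x$ gives
\be\label{gam}
E[Y^2;\Gamma\ge x]\le Cx^{n_0/2+2}e^{-x},\qquad x\ge2 .
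\ee

Expanding the square, we have $\zeta=a+b_1+b_2-E\varphi_<(0)^2$, where
\[
a=V*h^2,\qquad b_1=2V*(h\xi),\qquad b_2=V*\wick{\xi^2}.
\]
Suppose that $\cE(h)\le Cu$. Then $\|h\|_{H^1}^2\le CN$, and Sobolev's inequality
gives $\|\nabla h\|_2^2+\|h\|_6^2\le Cu$. We use the elementary bound
$(a+b)_+^p\le a^p+pa^{2/3}b+C|b|^p$. Writing
$\xi=(1-\Delta)(1-\Delta)^{-1}\xi$ and integrating by parts once, we get
\be\label{bb}
\|b_1\|_p\le C\|h\|_{H^1}\|\omega\|_{10}\le CN^{1/2}L^{3/10},\qquad
\|b_2\|_p\le CL^{9/5}.
\ee
Also $\int a^{2/3}|b_2|\le\|a\|_1^{2/3}\|b_2\|_3\le CN^{2/3}L$. Since
$L\le N^{1/3}$, these three terms contribute at most $CN^{5/6}L^{1/2}$.

The remaining term is $\int a^{2/3}b_1=-2\int\Xi\cdot\nabla w$, with
$w=h\,(V*a^{2/3})$. We have $\nabla a^{2/3}=\frac43a^{1/6}\nabla\sqrt a$ and
$\|\nabla\sqrt a\|_2\le\|\nabla h\|_2$. H\"older's inequality then gives
\[
\|\nabla w\|_{18/13}\le\|\nabla h\|_2\|a^{2/3}\|_{9/2}+\|h\|_6\|\nabla a^{2/3}\|_{9/5}
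\le C\|\nabla h\|_2\|h\|_6^{4/3}\le Cu^{7/6}.
\]
By (\ref{typ}), this term is at most $CN^{2/3}u^{1/2}M^{5/6}K^{-1/2}$. Altogether,
\be\label{err}
N^{-2/3}\Big(\int\zeta_+^p-\int a^p\Big)
\le C\big(N^{1/6}L^{1/2}+u^{1/2}z^{-1/60}\big)\le C\mathcal R .
\ee

{\it Step 3: from the torus to $\R^3$.} Let $\mu_\T$ be the analogue of $\mu$ on
$\T$. We claim that $\mu_\T\ge\mu(1-Ce^{-cM})$. Measure lengths in units of $R$.
The torus then has side $M$, $\lambda=\frac23A$, the range of the monomer profile
is bounded, and $c\le\mu\le C$. We may assume $\mu_\T\le\mu$. By compactness there
is a minimizer $h$ with $\|a\|_p=1$. It solves $(\lambda-\frac12\Delta)h=Wh$, where
$W=\mu_\T V_{1/R}*a^{2/3}$ and $\|W\|_{5/2}\le C$.

Tile the torus by cubes of side between $1$ and $2$. The $L^{5/2}$ norm of $W$
exceeds a given small constant in only a bounded number of them. So in each
coordinate direction there is a slab of width $cM$ that avoids these cubes. By
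Sobolev's inequality in each cube, $\int Wv^2\le\frac12\cE(v)$ for every $v$
supported in the slab. We apply Agmon's argument. Let $\chi=e^{\alpha r}-1$, where
$r$ is the distance to the complement of the slab and $\alpha^2=\lambda/4$. Testing
the equation against $\chi^2h$ gives
\[
\cE(\chi h)=\int W\chi^2h^2+\frac12\int|\nabla\chi|^2h^2
\le\frac12\cE(\chi h)+\frac\lambda4\int(\chi^2+1)h^2 .
\]
Hence $\cE(\chi h)\le C$, and the $H^1$ norm of $h$ in the middle third of the slab
is at most $Ce^{-cM}$. Cut $h$ off smoothly inside the three middle thirds, so
that it vanishes on layers wider than the monomer profile. The result can be
regarded as a function on $\R^3$, and both $\cE(h)$ and $\|a\|_p$ have changed by
at most $Ce^{-cM}$. This proves the claim.

\vskip 1mm
We return to the event in (\ref{red}). Either $\cE(h)>Cu$, with $C$ as large as we
wish, or (\ref{err}) gives $\|a\|_p\ge Ny^{3/5}(1-C\mathcal R/u)$. Note that
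$ue^{-cM}=N^{1/3}ze^{-cM}\le C\mathcal R$. In both cases, Step 3 and (\ref{mu})
yield
\[
\Gamma\ge\cE(h)\ge N\big(\lambda+Ay+B(y)y^2\big)-C\mathcal R .
\]
Finally, $n_0\ln u\le CN^{0.12}\ln N\le C\mathcal R$. So (\ref{red}) and
(\ref{gam}) give $\ln P(t\ge y)\le-N(Ay+B(y)y^2)+C\mathcal R$. This proves both
upper bounds. $\square$

\vskip 2mm
Part (a) follows. By convexity, $Nt$ is subadditive when two chains are
concatenated. So $\ln Z_N(\beta)$ is subadditive, and $f\ge0$ exists. The region
$t\le z_1N^{-2/3}$ contributes $e^{O(N^{1/3})}$ to $Z_N$. Cut the remaining range of
$t$ into intervals of length $1/N$. By (\ref{one}), $f=0$ for $\beta\le A$, and for
$\beta=A+\delta$ with $\delta$ small only $t\le y_1$ matters. Then (\ref{two}) gives
$\delta^2/4(B+\eta)\le f(A+\delta)\le\delta^2/4(B-\eta)$.

\vskip 2mm
We turn to the coil. For $q=5/3$ or $q=2$, let
$S_q=\int\ell^q=\int_0^N(V*\ell^{q-1})(X_s)\,ds$, so that $Nt=N^{-2/3}S_p$. Comparing
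$\ell$ with the density of the two-sided infinite chain shows that $ES_q/N$
converges to a finite limit and never exceeds it. For $q=p$ the limit is $\kappa$.
The next estimate uses the classical dyadic decomposition and moment method
\cite{LG}; see \cite{As} for related bounds on lattice walks.

\vskip 2mm\noindent
{\bf Lemma 2.} {\it For $x\ge N^{3/5}$,
$P(|S_q-ES_q|\ge x)\le\exp(-cx^{2/3}N^{-1/3})$.}

\vskip 1mm\noindent
{\it Proof.} Consider two independent chains of length $n\ge1/2$ issued from $0$,
with densities $\ell_1,\ell_2$. Let $\mathcal W_1,\mathcal W_2$ be the sets of
points within distance $1$ of them. Since
$(a+b)^q-a^q-b^q\le q\min(a^{q-1}b,ab^{q-1})\le q(ab)^{q/2}$,
\[
0\le I:=\int\big[(\ell_1+\ell_2)^q-\ell_1^q-\ell_2^q\big]
\le2\int\big(\ell_1\ell_2+\one_{\mathcal W_1}\one_{\mathcal W_2}\big).
\]
Let $\chi_i$ be either $\ell_i$ or $\one_{\mathcal W_i}$, and let $0<\nu\le1$.
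Ordering the times of visit and applying the Markov property gives
\[
E\prod_{i=1}^k\chi_1(x_i)\le e^{\nu n}\sum_\pi\prod_{i=1}^kg_\nu(x_{\pi(i)}-x_{\pi(i-1)}),
\qquad g_\nu(x)=\frac{Ce^{-\sqrt\nu|x|}}{1+|x|},
\]
where $\pi$ runs over permutations and $x_{\pi(0)}=0$. Since
$\int g_\nu^2\le C\nu^{-1/2}$, we get
$E(\int\chi_1\chi_2)^k\le e^{2\nu n}k!^2(C\nu^{-1/2})^k$. For $k\le n$ choose
$\nu=k/n$. For $k>n$ use $I\le Cn^2$. In both cases
$(EI^k)^{1/k}\le Ck^{3/2}\sqrt n$. Hence $Y=(I-EI)/(C\sqrt n)$ satisfies
$Ee^{|Y|^{2/3}}\le2$ for a suitable $C$.

For $m$ independent copies of such a variable and $v\ge1$,
\be\label{nag}
P\Big(\Big|\sum Y_i\Big|\ge v\Big)\le Cm\,e^{-cv^{2/3}}+2e^{-cv^2/m}.
\ee
To see this, truncate at $v$, note that
$Ee^{\vartheta\min(Y,v)}\le1+C\vartheta^2$ for $0\le\vartheta\le\frac12v^{-1/3}$, and
optimize Chernoff's bound.

Now halve the chain repeatedly until the pieces have length in $[1,2)$. Then $S_q$
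is a sum of at most $N$ bounded independent terms, plus, at each level $j$, a sum
of $2^j$ independent copies of $I$ with $n=N2^{-j-1}$. Allow a deviation $x/2$ to
the bounded terms and $cx(2^{-j/2}+1/\ln N)$ to level $j$. Hoeffding's inequality
and (\ref{nag}) bound the total probability by
$CN[\exp(-cx^{2/3}N^{-1/3})+\exp(-cx^2/(N\ln^2N))]$. For $x\ge N^{3/5}$ this gives the
claim. $\square$

\vskip 2mm
Deviations of $S_p$ smaller than $N^{3/5}$ change $Nt$ by $o(1)$. For
$N^{3/5}\le x\le2\eta_0N$, the gain $\beta xN^{-2/3}$ is at most
$\beta(2\eta_0)^{1/3}x^{2/3}N^{-1/3}$. So for a small fixed $\eta_0$, uniformly in
$0\le\beta\le2A$,
\be\label{coil}
E\Big|e^{\beta N(t-Et)}\one\{S_p\le(\kappa+\eta_0)N\}-1\Big|\longrightarrow0 .
\ee

\vskip 2mm
It remains to exclude a third population, of density of order one, between the
coil and the globule. This requires the following bound, with a strictly positive
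$\gamma$.

\vskip 2mm\noindent
{\bf Proposition 2.} {\it If $\kappa<z_0<z_1$, there is $\gamma>0$ such that, for each
$z\in[z_0,z_1]$ and large $N$,
\[
P(S_p\ge zN)\le\exp\big[-\big(A(z-\kappa)+\gamma\big)N^{1/3}\big].
\]}

\noindent
{\it Proof.} We condition on a skeleton of the chain, as van den Berg, Bolthausen
and den Hollander did for the Wiener sausage \cite{BBH}. Call an event negligible if
its probability is at most $\exp[-(Az_1+1)N^{1/3}]$. Constants will be fixed in the
order $C_1,a,\eta,H,\epsilon$, with $a\le1\le H$.

Cut the chain into $n=\lceil N^{1/3}/\epsilon\rceil$ blocks of length $m=N/n$, with
densities $\ell_j$. Let $E'$ be the expectation given the end points of the blocks,
and let $g=E'\ell$. Under $E'$ the blocks are independent bridges. Lemma 2 gives
$E\exp(c\|\ell\|_2^{4/3}N^{-1/3})\le e^{CN^{1/3}}$. By Jensen's inequality the same
holds for $g$. So there is $C_1$, independent of $\epsilon$, such that
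$\int\ell^2\le C_1N$ and $\int g^2\le C_1N$ outside a negligible event.

Let $G(x)=\min(x,H)^{2/3}$ and $\Phi(x)=xG(x)$, with $C_1H^{-1/3}\le\eta$. Then
$S_p\le\int\Phi(\ell)+\eta N$. Changing one block changes $\int\Phi(\ell)$ by at most
$4H^{2/3}m$. By the bounded differences inequality \cite{McD},
$\int\Phi(\ell)$ exceeds $E'\int\Phi(\ell)+\eta N$ with probability at most
$\exp(-c\eta^2H^{-4/3}n)$. This is negligible for small $\epsilon$.

Since $G$ is concave and nondecreasing, independence gives pointwise
\[
E'\Phi(\ell)=\sum_jE'\Big[\ell_j\,G\Big(\ell_j+\sum_{i\ne j}\ell_i\Big)\Big]
\le\sum_jE'[\ell_j\,G(\ell_j+g)] .
\]
The difference $G(x)+G(g)-G(x+g)$ is nonnegative and nondecreasing in each
argument. With $c_0=2-2^{2/3}$, it is therefore at least
$c_0a^{2/3}(\one_{g\ge a}-\one_{x<a})$. Hence
\[
E'\int\Phi(\ell)\le\sum_jY_j+\int\Phi(g)-c_0a^{2/3}\int g\one_{g\ge a},\qquad
Y_j=E'\int\big[\Phi(\ell_j)+c_0a^{2/3}\ell_j\one_{\ell_j<a}\big].
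\]
The $Y_j$ are independent, identically distributed and at most $2H^{2/3}m$. The
support of $\ell_j$ has mean volume at most $Cm$, so $EY_j\le(\kappa+Ca^{5/3})m$. By
Hoeffding's inequality, the event $\sum Y_j>(\kappa+Ca^{5/3}+\eta)N$ is negligible
for small $\epsilon$. Outside negligible events, $S_p\ge zN$ thus implies
\be\label{cheese}
(z-\kappa-Ca^{5/3}-3\eta)N\le\int\Phi(g)-c_0a^{2/3}\int g\one_{g\ge a}.
\ee

Let $d=(z_0-\kappa)/4$, and require that $a^{2/3}$, $Ca^{5/3}$ and $3\eta$ be at most
$d$. Then (\ref{cheese}) and H\"older's inequality give
\[
2dN\le\int g^p\le dN+(C_1N)^{2/3}\Big(\int g\one_{g\ge a}\Big)^{1/3}.
\]
So $\int g\one_{g\ge a}\ge d^3C_1^{-2}N$. Fix $a$ so small that
$\gamma'=c_0a^{2/3}d^3C_1^{-2}-Ca^{5/3}$ is positive, and take $\eta\le\gamma'/8$. Now
(\ref{cheese}) gives $\int\Phi(g)\ge(z-\kappa+\gamma'-3\eta)N$.

At time $s$ a bridge has a Gaussian law of variance $s(m-s)/m$ per coordinate.
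Therefore $\bar g=g*V_r$ satisfies $\|g-\bar g\|_1\le CrN/\sqrt m$, whatever the
skeleton. Take $r$ to be a small multiple of $\sqrt m$. Since $\Phi$ is Lipschitz,
we obtain $\int\bar g^p\ge(z-\kappa+\gamma'/2)N$. On the other hand, Jensen's
inequality and Brownian scaling give
\[
E\exp\Big(AN^{-2/3}\int\bar g^p\Big)
\le E\exp\Big(AN^{-2/3}\int\Big(\int_0^NV_r(x-X_s)\,ds\Big)^pdx\Big)=Z_{N/r^2}(A).
\]
The coarse-grained chain is thus the same model, with a length $N/r^2$ of order
$N^{1/3}$. By part (a), its partition function is $e^{o(N^{1/3})}$. Markov's
inequality concludes. $\square$

\vskip 2mm
We can now compare the weights $Z^c$ and $Z^g$ of the two states at
$\beta=A+\delta$, for $0\le\delta\le N^{-1/5}$. In the coil state, consider three
ranges of $z=S_p/N$. By (\ref{coil}), the range $z\le\kappa+\eta_0$ has weight
$(1+o(1))e^{\beta NEt}$. By (\ref{one}), the range $z\ge z_1$ has weight at most
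$e^{(\eta+o(1))N^{1/3}}$, because $\delta Nt\le N^{3/10}$ in the coil state. We take
$\eta<A\kappa/2$. Cut the middle range into finitely many intervals of length at most
$\gamma/2A$. By Proposition 2 its weight is at most
$e^{(A\kappa-\gamma/3)N^{1/3}}$. Hence
\be\label{Zc}
Z^c=(1+o(1))e^{\beta NEt}=\exp[(A\kappa+o(1))N^{1/3}],
\ee
and (\ref{coil}) proves the statements on the coil in part (c).

For the globule, let $\delta=\hat\delta N^{-1/3}$ with $\hat\delta\ge0$ bounded, and
$t=\hat tN^{-1/3}$. Cut the range of $t$ into intervals of length $1/N$. For bounded
$\hat t$, (\ref{two}) bounds the weight of each by
$\exp[(\hat\delta\hat t-B\hat t^2+o(1))N^{1/3}]$, and (\ref{one}) excludes large
$\hat t$. Conversely, $Z^g\ge e^{\beta Ny}P(t\ge y)$ for all $y\ge N^{-1/2}$. So
\be\label{Zg}
Z^g=\exp[(\hat\delta^2/4B+o(1))N^{1/3}].
\ee
Moreover, in the globule state $\hat t$ lies in any given neighbourhood of
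$\hat\delta/2B$, except with probability $e^{-cN^{1/3}}$.

The ratio $Z^g/Z^c$ is continuous and strictly increasing in $\beta$. By (\ref{Zc})
and (\ref{Zg}) it equals $1$ at $\hat\delta=\delta_*+o(1)$, where
$\hat\delta/2B\to t_*$. Whenever $\hat\delta\to\delta_*$, the derivative of $\ln Z^g$
with respect to $\beta$ is $(t_*+o(1))N^{2/3}$, while that of $\ln Z^c$ is at most
$N^{1/2}$. This proves part (b). Finally, (\ref{two}) shows that the interval
$N^{-1/2}\le t\le2N^{-1/2}$ has weight $e^{o(N^{1/3})}$: for the lower bound, note that
$P(t>2N^{-1/2})\le\frac12P(t\ge N^{-1/2})$. Dividing by $Z_N=2Z^c$ proves part (d).

\vskip 2mm
Only the shape of the globule is left. Let $y$ be of order $N^{-1/3}$, with $R$, $u$,
$M$ and $L$ as in Step 1. We show that for each $\eta>0$ there is $\gamma>0$ such that
\be\label{shape}
P\Big(t\ge y,\ \inf_x\|\ell/N-\psi_R^2(\cdot-x)\|_1>\eta\Big)\le e^{-(A+\gamma)u}.
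\ee
Apply this with $y=(1-\epsilon)t_*N^{-1/3}$ and $\epsilon$ small compared with
$\gamma$. The event then has a vanishing weight within
$t\le(1+\epsilon)t_*N^{-1/3}$, which completes part (c).

To prove (\ref{shape}), keep on the right of (\ref{dyn}) only $N\le n\le N+1$ and
$\|\zeta\|_p\le CL^{9/5}$, an event of probability at least $1/2$. The prefactor
$e^{\lambda N}$ changes by a power of $N$. By (\ref{gam}), we may discard
$\Gamma>(\frac53A+3\gamma)u$ at the cost of a probability $e^{-(A+2\gamma)u}$ for the
chain. In the remaining case, (\ref{bb}) shows that $\ell_N^\T$ is within
$o(Ny^{3/5})$ of $V*h^2$ in $L^p$. If $t\ge y$, it follows that
$\|V*h^2\|_p\ge(1-o(1))Ny^{3/5}$.

Cut $h$ along three slabs of width $R$ that carry a fraction $O(1/M)$ of $\cE(h)$.
By (\ref{lagr}), when $\gamma$ is small the cut function has squared norm close to
$N$ and nearly minimizes (\ref{GN}) at scale $R$. By the compactness of minimizing
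sequences, $\ell_N^\T/N$ is then within $\eta'y^{3/5}$ of a translate of $\psi_R^2$ in
$L^p(\T)$, where $\eta'\to0$ with $\gamma$. Both densities have mass $1+o(1)$, so they
are also close in $L^1(\T)$.

This argument applies to every side $L'\in[L,2L]$. By Fubini's theorem, its
conclusion holds for half of these sides at once, outside an event of twice the
probability. For such a side, most pairs of monomers are within $\Lambda R$ of each
other modulo $L'$, where $\Lambda$ is a large constant. But a vector longer than
$\Lambda R$ is within $\Lambda R$ of $L'\mathbb Z^3$ for only a fraction
$O(\Lambda/M)$ of the sides. So most pairs are within $\Lambda R$ in $\R^3$, and one
ball of radius $\Lambda R\ll L$ contains most of the chain. Wrapping does not alter
the density coming from that ball, and (\ref{shape}) follows. The Theorem is proved.

\vskip 2mm
The two faces of the transition can be read from the Theorem. By (a) and convexity,
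the limiting order parameter vanishes linearly, as $\delta/2B$, at the temperature
$\theta=J/k_BA$. At that temperature the chain is ideal, since (\ref{Zc}) and
(\ref{Zg}) put it in the coil state for all $0\le\hat\delta<\delta_*$. At $\beta_N$,
however, the energy variance per monomer diverges as $\frac14t_*^2N^{1/3}$. The globule
is then denser than the coil by a factor of order $N^{1/2}$, and the coexistence
window is narrower than its distance to $\theta$ by a factor $N^{-1/3}$. The exponents
$1/3$ and $2/3$ of the shift and the width are those proposed in \cite{OP} for four
dimensions, where the barrier is attributed to surface tension instead.

\vskip 2mm
Coexistence survives a soft excluded volume. Multiply the Boltzmann weight by the
Edwards factor $\exp(-wS_2/N)$, with $w>0$ fixed.

\vskip 2mm\noindent
{\bf Corollary.} {\it The lower and upper limits of $N^{-1}\ln Z_N$ vanish for
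$0\le\beta\le A$, and are of order $\delta^3$ at $\beta=A+\delta$ for small $\delta>0$.
The two states are equally likely at a point $\beta_N$ with $\beta_N-A$ of order
$N^{-2/9}$. There the coil is ideal in the sense of {\rm(c)}, the globule has $t$ of
order $N^{-4/9}$, and {\rm(\ref{barrier})} holds unchanged.}

\vskip 1mm\noindent
{\it Proof.} The new factor is at most $1$, and by Lemma 2 it converges in
$P$-probability to a positive constant. So the coil is unchanged, and (\ref{Zc}) is
only multiplied by that constant. H\"older's inequality gives $S_2/N\ge Nt^{3/2}$. By
(\ref{one}), an interval of length $1/N$ around $y\ge N^{-1/2}$ therefore has weight at
most $\exp[N(\delta y-wy^{3/2})+o(N^{1/3})]$.

Conversely, let $N^{-1/2}\le y\le y_1$. For a large constant $C_2$, Lemma 2 and
(\ref{two}) give $P(S_2>C_2N^2y^{3/2})\le\frac14P(t\ge y)$. So $\{t\ge y\}$ has weight at
least $\exp[N(\delta y-Cy^{3/2})-o(N^{1/3})]$. Optimizing over $y$ gives a globule free
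energy of order $N\delta^3$, carried by $y$ of order $\delta^2$. It equals
$A\kappa N^{1/3}$ for $\delta$ of order $N^{-2/9}$. For such $\delta$ and
$y=N^{-1/2}$, both exponents are $o(N^{1/3})$, and (\ref{barrier}) follows as before.
$\square$

\vskip 2mm
The authors of \cite{LV} noted that an equilibrium description presupposes the
absence of a bottleneck between the two populations. In the present model there is
one. Consider the Rouse dynamics, reversible for $P^{(\beta_N)}$, whose Dirichlet form
is the mean of $\int_0^N|\delta F/\delta X_s|^2ds$. We have
$|\delta t/\delta X_s|=pN^{-5/3}|(\nabla V*\ell^{2/3})(X_s)|\le C/N$. The test function
$F=\min\{1,(N^{1/2}t-1)_+\}$ has variance tending to $1/4$, and its Dirichlet form is
at most $C$ times the probability (\ref{barrier}). The relaxation time, defined as
the inverse spectral gap, is therefore at least $\exp[(A\kappa-o(1))N^{1/3}]$.

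\vskip 2mm
We draw two conclusions.

\noindent
--- For the theory, a first-order $\Theta$-point is an exact property of a microscopic
three-dimensional model. It needs no particular value of a prefactor exponent,
because the coil has its own sub-extensive free energy. Neither the limiting free
energy nor the leading large deviations of $t$ detect this term.

\noindent
--- For the analysis of data, the two-state description becomes exact for long chains
of this model, but the equilibration time grows at least as a stretched exponential
of $N$. Hysteresis can therefore occur at a collapse that is thermodynamically
continuous.

\begin{thebibliography}{99}\small
\bibitem{Yosh} S.M. Mel'nikov, V.G. Sergeyev and K. Yoshikawa, J. Am. Chem. Soc.
{\bf117}, 2401 (1995).
\bibitem{PGG} P.G. de Gennes, J. Physique Lett. {\bf36}, L55 (1975).
\bibitem{LV} A. Lesne and J.-M. Victor, {\it First-order $\Theta$-point of a single
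polymer chain}, arXiv:cond-mat/0004273; see also arXiv:cond-mat/0005049.
\bibitem{ILV} J.-B. Imbert, A. Lesne and J.-M. Victor, Phys. Rev. E {\bf56}, 5630
(1997). For recent work on this distribution see A. Lesage, V. Dahirel, J.-M. Victor
and M. Barbi, arXiv:2608.07195.
\bibitem{LGK} I.M. Lifshitz, A.Yu. Grosberg and A.R. Khokhlov, Rev. Mod. Phys.
{\bf50}, 683 (1978); A.R. Khokhlov, Physica A {\bf105}, 357 (1981).
\bibitem{OP} A.L. Owczarek and T. Prellberg, Europhys. Lett. {\bf51}, 602 (2000);
T. Prellberg and A.L. Owczarek, arXiv:cond-mat/9907434.
\bibitem{BS} D.C. Brydges and G. Slade, Probab. Theory Relat. Fields {\bf103}, 285
(1995); E. Bolthausen and U. Schmock, Ann. Probab. {\bf25}, 531 (1997).
\bibitem{dHP} F. den Hollander and N. P\'etr\'elis, arXiv:2612.32509.
\bibitem{BCK} M. Biskup, L. Chayes and R. Koteck\'y, Commun. Math. Phys. {\bf242}, 137
(2003).
\bibitem{GN} M.I. Weinstein, Commun. Math. Phys. {\bf87}, 567 (1983); P.-L. Lions, Ann.
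Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf1}, 109 and 223 (1984); M.K. Kwong, Arch.
Rational Mech. Anal. {\bf105}, 243 (1989).
\bibitem{BKL} M. Becker and W. K\"onig, arXiv:1007.4069; C. Laurent, arXiv:1011.6486.
\bibitem{Cas} F. Castell, arXiv:0812.1639.
\bibitem{Dyn} E.B. Dynkin, J. Funct. Anal. {\bf55}, 344 (1984).
\bibitem{Bor} C. Borell, Invent. Math. {\bf30}, 207 (1975).
\bibitem{LG} J.-F. Le Gall, in Lecture Notes in Mathematics {\bf1527} (Springer, 1992);
X. Chen, {\it Random Walk Intersections} (American Mathematical Society, 2010).
\bibitem{As} A. Asselah, arXiv:0804.2616.
\bibitem{BBH} M. van den Berg, E. Bolthausen and F. den Hollander, Ann. of Math.
{\bf153}, 355 (2001).
\bibitem{McD} C. McDiarmid, in {\it Surveys in Combinatorics} (Cambridge University
Press, 1989), p.~148.
\end{thebibliography}
\end{document}
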